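\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Rcat}{\mathcal{R}}
\newcommand{\Dcat}{\mathcal{D}}
\newcommand{\threecat}{\mathcal{L}_{\le3}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\bev}{\mathbf{ev}}
\newcommand{\bco}{\mathbf{co}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ad}{A^{\square}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Hom}{Hom}
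\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]

\begin{document}

\title[Yang--Baxter for the exceptional series]{The Yang--Baxter equation for the exceptional series by fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westbury and Zinn-Justin found a single trigonometric $R$-matrix for the whole exceptional series, and checked by computer that it solves the Yang--Baxter equation in an algebra of dimension 287. We prove their theorem by hand from the diagrammatic relations. After the introduction of a trivalent vertex for $L\oplus I$, the $R$-matrix has five terms and reduces to a single diagram at six values of the spectral parameter. The Yang--Baxter equation then follows from unitarity by counting zeros. No basis or representation of the three string algebra is used, and the largest matrices that occur are $2\times2$.
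\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a short proof of the main theorem of \cite{WZ}. The theorem concerns a solution of the Yang--Baxter equation attached to the exceptional series, and the proof is based on fusion. We take these three subjects in turn.

\subsection{The Yang--Baxter equation}
Let $\check R(u)$ be an element of a two string algebra depending on a parameter $u$, and let $\check R_1(u)$, $\check R_2(u)$ be its two copies in a three string algebra. The Yang--Baxter equation is
\begin{equation}\label{eq:YBE}
\check R_1(u)\check R_2(uv)\check R_1(v)=\check R_2(v)\check R_1(uv)\check R_2(u).
\end{equation}
For a trigonometric solution the limit $u\to0$ is a braiding. To recover a solution from a given braiding is the problem of Baxterisation \cite{Jones}.

\subsection{The exceptional series}
The exceptional series \cite{Deligne} is a list of Lie algebras whose adjoint representations behave uniformly in a parameter. Its quantum skein relations are studied in \cite{MST,WZ}. Write $L$ for the adjoint and $I$ for the trivial representation. Rational $R$-matrices on $L\oplus I$ appear in \cite{CP}, and in uniform shape in \cite{Westbury}. The trigonometric $R$-matrix for $E_8$ was computed in \cite{ZJ}.

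Westbury and Zinn-Justin \cite{WZ} construct a diagram category $\threecat$ on at most three strings, and give a uniform trigonometric $R$-matrix in its dilute version. To prove \eqref{eq:YBE} they write out the eleven irreducible representations of the dilute three string algebra, of dimensions up to 11. Six are treated by hand, and in the others the two sides are compared by computer. They also report two other computer verifications. We know of no earlier proof by hand.

Their theorem is an identity in a category, and we take that category as the setting without repeating its construction. We use only isotopy of diagrams (which includes the braid relation), the two string relations, and the fact that the $\Hom$ modules are finitely generated. The result is proved in every category with these properties.

\subsection{Fusion}
When an $R$-matrix degenerates and factors through a trivalent vertex, the Yang--Baxter equation implies a fusion, or bootstrap, relation \cite{Karowski,KRS}; see \cite{KZ} for a diagrammatic use of this. We argue in the opposite direction: unitarity gives the fusion relation, and the fusion relation gives \eqref{eq:YBE}.

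In both steps the difference of the two sides is a Laurent polynomial with many visible zeros. Counting zeros is a standard way to prove star-triangle relations, see for example \cite{JMO}. Here the count falls short by one each time, and leaves an unknown constant. The point of the proof is that unitarity forces this constant to be an eigenvector of a braid with an eigenvalue that cannot occur.

\subsection{Plan of the paper}
In \S\ref{sec:coeffs} we fix the scalars and in \S\ref{sec:ribbon} the relations. In \S\ref{sec:dilute} we introduce the vertex for $L\oplus I$. The main theorem is stated and proved in \S\ref{sec:YB}.

\section{Coefficients}\label{sec:coeffs}
Put $F=\bQ(p,q)$ and $h=q-q^{-1}$. For a monomial $z$ write
\[
\{z\}=z-z^{-1},\qquad \an z=z+z^{-1},
\]
and for integers $i,j,k$ write $[in+jx+k]=\{p^iu^jq^k\}/h$. All scalar identities below are applications of
\[
\{z\}\{z'\}=\an{zz'}-\an{z/z'},\qquad \{z\}\an{z'}=\{zz'\}+\{z/z'\}.
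\]

Let $\kk\subset F$ be the coefficient ring of \cite[\S4.4]{WZ}. It contains $p^{\pm1}$, $q^{\pm1}$, the elements $[in+k]$, and the inverses of $[n+1]$ and of $[in]$ for $i\ne0$. It has a homomorphism $\psi\colon\kk\to\bQ(n)$, the classical limit, with $\psi(p)=\psi(q)=1$. The values of the loop and the bigon are
\[
\delta=\frac{[6n+1][5n-1][4n]}{[n+1][2n]},\qquad
\phi=\frac{[3n][6n+2][4n-2]}{[n][n+1][3n+1][2n-1]}.
\]
This is the normalisation of \cite[\S8.2]{WZ}. We abbreviate
\begin{gather*}
b=\an{p^2},\qquad \kappa=b-1=\an{p^3}/\an p,\qquad \varphi=[n]^2\phi,\\
\xi=\{q\}\{pq\}=\an{pq^2}-\an p,\qquad w=\xi/\kappa,\qquad t=\{p\}\{p^6\}/\xi .
\end{gather*}
Since $\{p^6q\}\{p^5/q\}=\{p^5\}\{p^6\}-\xi$ and $\an{p^3q}\an{p^2/q}=b\an{p^3}+\xi$, we have
\begin{equation}\label{eq:scalars}
\begin{gathered}
\delta=b\bigl(\{p^5\}\{p^6\}/\xi-1\bigr)=b(b^2+b-1)t-b,\\
\varphi=bt+b^2-b-2,\qquad \{p^2\}\{p^3\}=(b+1)\{p\}\{p^2\}=wt .
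\end{gathered}
\end{equation}

An even Laurent polynomial in $u$, with coefficients in a vector space, is said to have \emph{degree $\le m$} if its exponents lie in $[-m,m]$. For $m$ even, such a polynomial which vanishes at $m$ points $c_i$ with distinct squares is a constant times $\prod_i\{u/c_i\}$. If it vanishes at one more such point, it is zero.

\section{Ribbon category}\label{sec:ribbon}
Let $\Rcat$ be the ribbon category of framed trivalent tangles, the vertex being invariant under rotation. Composition is written from left to right. The \emph{basic diagrams} are
\[
\ev\colon2\to0,\quad \co\colon0\to2,\quad \mu\colon2\to1,\quad \lambda\colon1\to2,\quad S^{\pm1},H\colon2\to2 .
\]
Here $\mu$ and $\lambda$ are the vertex, $S$ is the crossing, and $H$ is two parallel strings joined by a rung. Put $K=\mu\lambda$ and $U=\ev\,\co$. The quarter turn $\Rot$ exchanges $1$ with $U$, $K$ with $H$, and $S$ with $S^{-1}$. We write $X_1=X\otimes1$ and $X_2=1\otimes X$.

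The \emph{two string relations} are
\begin{gather}
\co\,\ev=\delta,\qquad \lambda\mu=\phi,\qquad \lambda\,\ev=0,\qquad \co\,\mu=0,\label{eq:basic}\\
S\,\ev=p^{12}\ev,\quad \co\,S=p^{12}\co,\quad S\mu=-p^6\mu,\quad \lambda S=-p^6\lambda,\label{eq:twist}\\
S-S^{-1}=h\,\frac{[2n][3n][n+1]}{[6n]}\bigl(H-K-h^2(1-U)\bigr),\label{eq:skein}\\
(S+1)(S-q^{-2})(S-p^2q^2)\in FK+FU.\label{eq:cubic}
\end{gather}

\begin{defn}\label{def:three}
A \emph{three string category} is a $\kk$-linear category $\Dcat$ with objects $0,1,2,3$ and finitely generated $\Hom$ modules, with the following structure. There are linear functors $X\mapsto X_1$ and $X\mapsto X_2$, defined on the objects $0,1,2$, which add one string. There are morphisms named after the basic diagrams, and these satisfy \eqref{eq:basic}--\eqref{eq:cubic}. Finally, two composites of basic morphisms and their images under the two functors are equal whenever they are equal in $\Rcat$.
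\end{defn}

The category $\threecat$ of \cite{WZ}, in the normalisation above, is of this kind. Its $\Hom$ modules are subquotients of those of $\kk\Rcat$, spanned by finite lists of diagrams \cite[\S6]{WZ}, and \eqref{eq:basic}--\eqref{eq:cubic} are the relations of its two string algebra \cite[\S5]{WZ}. The existence of this example, with $\End(3)$ of rank 80, is established there with the help of a computer. It is presupposed by the statement of their theorem, and we do not reprove it.

\begin{rem}
In \cite{WZ} morphisms are written in bases of planar diagrams, and $S$ is a combination of such diagrams. Planar isotopy is then automatic. Beyond it we use only the braid relation and the passage of a string across a vertex, and in $\threecat$ the second follows from the first. Indeed $K$ is a polynomial in $S$ over $F$, so the braid relation gives $\lambda_1S_2S_1=X\lambda_2$ for some $X\in\End(2)\otimes F$. Composing with $\mu_1$ gives $XH=-p^6\Rot(S^{-1}H)$. In the two string algebra the right side equals $SH$ and $H$ is invertible \cite[\S5]{WZ}, so $X=S$.
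\end{rem}

From now on $\Dcat$ is any three string category, and identities are understood after extending scalars to $F(u,v)$. Nothing is lost in $\threecat$, whose $\Hom$ modules are free. No step of the proof passes through four strings.

\section{Dilute categories}\label{sec:dilute}
In the dilute category of $\Dcat$ \cite[\S7]{WZ}, each boundary point is either \emph{occupied} (by $L$) or \emph{vacant} (carrying $I$). A morphism is a matrix indexed by the patterns of occupation, whose entries are morphisms of $\Dcat$ between the occupied points. A morphism of $\Dcat$ is identified with the entry in which all points are occupied. Let $\Ad(k)$ be the dilute algebra on $k$ strings.

We name the following elements of $\Ad(2)$:
\begin{itemize}
\item $P$ is two parallel lines, and $O$ has all four points vacant;
\item $D$ is the sum of the two diagrams with one diagonal line, so that $D^2$ is the sum of the two with one horizontal line, and $B=D+D^2$;
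\item $E$ is the sum of the two diagrams with just one cup or cap;
\item $T$ is the sum of the four diagrams with one vertex and one vacant point.
\end{itemize}

\subsection{The dilute vertex}
To a diagram we associate a dilute morphism, written in bold type, as follows. Sum over all ways of declaring each edge occupied or vacant, erase the vacant edges, and give each vertex the weight
\[
-[n],\quad 1,\quad 0,\quad b\qquad\text{if it has}\qquad 3,\quad2,\quad1,\quad0\qquad\text{occupied edges.}
\]
A vertex with two occupied edges becomes a line. Thus $\bK=\bmu\bla$, $\bU=\bev\,\bco$, and
\begin{equation}\label{eq:bold}
\begin{aligned}
1&=P+D^2+O,\qquad \bU=U+E+O,\qquad \bS^{\pm1}=S^{\pm1}+D+O,\\
\bK&=[n]^2K-[n]T+D+D^2+U+bE+b^2O,\\
\bH&=[n]^2H-[n]T+D+E+P+bD^2+b^2O.
\end{aligned}
\end{equation}
The weights are invariant under rotation, so an isotopy matches the terms of two such sums. Hence isotopic bold diagrams are equal. These are the isotopies that we use.

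\begin{lemma}\label{lem:isotopy}
For $X\in\{1,\bS^{\pm1},\bK,\bU\}$ and $\epsilon=\pm1$,
\begin{gather}
\bS_1^\epsilon\bS_2^\epsilon X_1=X_2\bS_1^\epsilon\bS_2^\epsilon,\qquad
\bla_1\bS_2^\epsilon\bS_1^\epsilon=\bS^\epsilon\bla_2,\label{eq:slide}\\
\bco_2X_1=\bco_1(\Rot X)_2,\label{eq:bend}\\
\begin{gathered}
\bla_1\bmu_2=\bH,\qquad \bla_1\bH_2=\bla_2\bH_1,\qquad \bla_1\bU_2\bH_1=\bK\bla_2,\\
\bla_2\bU_1=\bmu\,\bco_1,\qquad \bU\bla_1=\bU\bla_2.
\end{gathered}\label{eq:trees}
\end{gather}
The identities obtained by exchanging the indices $1$ and $2$ also hold. So do those obtained by reading backwards, with $\bla\leftrightarrow\bmu$ and $\bco\leftrightarrow\bev$.
\end{lemma}
\begin{proof}
In \eqref{eq:slide} a string slides past $X$ or past a vertex. In \eqref{eq:bend}, $X$ is pulled round a bend. The two sides of each equation in \eqref{eq:trees} are the same planar forest.
\end{proof}

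The vertex weights are chosen so that the skein relation keeps its shape.

\begin{lemma}
The dilute skein relation is
\begin{equation}\label{eq:dskein}
\{p\}(\bS-\bS^{-1})=w\bigl(\bH-\bK-\kappa(1-\bU)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:bold} and $\kappa-1=\{p\}^2=h^2[n]^2$, the bracket on the right equals $[n]^2(H-K-h^2(P-U))$. The prefactor in \eqref{eq:skein} is $[n]^2w/\{p\}$.
\end{proof}

\subsection{The two string algebra}\label{ssec:blocks}
We use the same blocks as \cite[\S8.6]{WZ}. By \eqref{eq:basic}, \eqref{eq:twist} and \eqref{eq:cubic}, the idempotent $P-K/\phi-U/\delta$ is a sum of elements $\pi_s$ with $\pi_s\bS=s\pi_s$, for $s=-1,q^{-2},p^2q^2$. Let $\ell,\ell'\colon1\to2$ be the two diagrams consisting of one line from input to output, put $\ell_\pm=\ell\pm\ell'$, and let $o\colon0\to2$ have both points vacant. Consider multiplication on the right.
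\begin{itemize}
\item The $\pi_s$ and $\ell_-$ are killed by $\bK$ and $\bU$, and $\ell_-\bS=-\ell_-$.
\item On the \emph{$L$-block}, spanned by $(-[n]\lambda,\ell_+)$,
\[
\bS=\diag(-p^6,1),\qquad \bK=\begin{pmatrix}\varphi&\varphi\\2&2\end{pmatrix},\qquad \bU=0.
\]
\item On the \emph{$I$-block}, spanned by $(\co,o)$,
\[
\bS=\diag(p^{12},1),\qquad \bK=\begin{pmatrix}\delta&b\delta\\b&b^2\end{pmatrix},\qquad \bU=\begin{pmatrix}\delta&\delta\\1&1\end{pmatrix}.
\]
\end{itemize}
The identity of $\Ad(2)$ is a sum of left multiples of these eight morphisms, so an element which kills all of them is zero. In particular $\bS$ is annihilated by a polynomial with roots
\begin{equation}\label{eq:spectrum}
1,\quad -1,\quad q^{-2},\quad p^2q^2,\quad -p^6,\quad p^{12}.
\end{equation}
Note also that $\bla\bmu$ is invertible: it is $\varphi+2$ on an occupied point and $\delta+b^2$ on a vacant one.

\section{The Yang--Baxter equation}\label{sec:YB}

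\subsection{The \texorpdfstring{$R$}{R}-matrix}
The $R$-matrix of \cite[\S8.3]{WZ} is
\begin{multline}\label{eq:Rmat}
\check R(u)=\frac1{[x+n+1][x-1]}\biggl([n+1]-\frac{p^{-1}u^{-1}\bS-pu\,\bS^{-1}}{h}[x]\\
+\frac{[2n][3n][n+1][x]}{[6n][x+2n]}\,Z\biggr),
\end{multline}
where
\begin{multline*}
Z=-[n]K+T-\frac B{[n]}-\frac{[2x]}{[x][x+3n]}E
+\frac1{[n]}\left(\frac{[6n][x+2n]}{[3n][x+3n]}-1\right)U\\
-\left(\frac{[2x+12n]}{[x+6n][x+3n]}+\frac2{[n]}\right)O .
\end{multline*}
Put $r_0=\xi\{p^2\}\{p^3\}$ and $r_1=w\{p\}\{p^2\}$.

\begin{lemma}\label{lem:R}
We have $\check R(u)=R(u)/g(u)$, where
\begin{align*}
g(u)&=\{pqu\}\{u/q\}\{p^2u\}\{p^3u\}=(\{u\}\{pu\}-\xi)\{p^2u\}\{p^3u\},\\
R(u)&=\{p^2u\}\{p^3u\}\Bigl(\xi+\{u\}\bigl(pu\,\bS^{-1}-p^{-1}u^{-1}\bS\bigr)\Bigr)\\
&\qquad-w\{u\}\{p^3u\}\bK+w\an{p^3}\{u\}\{p^2u\}\bU .
\end{align*}
The Laurent polynomial $R(u)$ is even of degree $\le4$, its extreme terms are
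\begin{equation}\label{eq:ends}
p^{-6}u^{-4}\bS\qquad\text{and}\qquad p^6u^4\bS^{-1},
\end{equation}
and
\begin{equation}\label{eq:values}
R(1)=r_0,\quad R(p^{-1})=r_1\bH,\quad R(p^{-2})=r_1\bK,\quad R(p^{-3})=r_0\bU.
\end{equation}
\end{lemma}
\begin{proof}
We claim that $[n]Z=-\bK+\an{p^3}\{p^2u\}\{p^3u\}^{-1}\bU$. By \eqref{eq:bold} the coefficients of $K,T,B,U$ agree on sight. Those of $E$ and $O$ agree because
\begin{equation}\label{eq:EO}
\begin{aligned}
b\{p^3u\}-\an{p^3}\{p^2u\}&=\{p\}\an u,\\
(b^2-2)\{p^3u\}-\an{p^3}\{p^2u\}&=\{p\}\an{p^6u}.
\end{aligned}
\end{equation}
Multiplying numerator and denominator of \eqref{eq:Rmat} by $h^2\{p^2u\}\{p^3u\}$ now gives the formula. The remaining statements are read off from it, except that
\[
R(p^{-1})=\{p\}\{p^2\}\bigl(\{p\}(\bS-\bS^{-1})+w\bK+\xi(1-\bU)\bigr),
\]
which is $r_1\bH$ by \eqref{eq:dskein}.
\end{proof}

\subsection{Main theorem}
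The bar involution inverts $p,q,u$, exchanges $S$ and $S^{-1}$, and fixes planar diagrams. Both it and $\Rot$ are applied to \eqref{eq:Rmat} term by term. For $\Dcat=\threecat$ the following is \cite[Theorem~8.1]{WZ}.

\begin{thm}\label{thm:main}
In the dilute category of any three string category, $\check R(u)$ has the following properties.
\begin{itemize}
\item Special values: $\check R(1)=-1$, and $\check R(u)$ tends to $\bS$ as $u\to0$ and to $\bS^{-1}$ as $u\to\infty$.
\item Bar invariance: $\overline{\check R(u)}=\check R(u)$.
\item Unitarity: $\check R(u)\check R(u^{-1})=1$.
\item The Yang--Baxter equation \eqref{eq:YBE} holds in $\Ad(3)$.
\item Crossing symmetry:
\[
\Rot\check R(u)=\frac{[x][n+x][3n+x+1][2n+x-1]}{[n+x+1][x-1][2n+x][3n+x]}\,\check R(p^{-3}u^{-1}).
\]
\end{itemize}
\end{thm}

The special values follow from Lemma~\ref{lem:R}, since $g(1)=-r_0$ and $g$ has extreme terms $p^{\pm6}u^{\pm4}$. The bar involution changes the sign of each $\{z\}$ and of $pu\bS^{-1}-p^{-1}u^{-1}\bS$, and it fixes $\xi$, $w$, $\bK$, $\bU$. So it fixes $R$ and $g$. The other three statements are proved below.

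\subsection{Proof of crossing symmetry}
The prefactor in the theorem is $g(p^{-3}/u)/g(u)$, so the claim is
\begin{equation}\label{eq:crossing}
\Rot R(u)=R(p^{-3}/u).
\end{equation}
By \eqref{eq:ends} the difference of the two sides has degree $\le2$. By \eqref{eq:values} it vanishes at $u=1,p^{-2},p^{-3}$. Hence it is zero.\qed

\subsection{Proof of unitarity}
Put $G(u)=g(u)g(1/u)$. We show that
\begin{equation}\label{eq:unit}
R(u)R(1/u)=G(u)
\end{equation}
on each block of \S\ref{ssec:blocks}. Write $\rho_s(u)=\xi+\{u\}\{pu/s\}$.

On $\pi_s$, and on $\ell_-$ with $s=-1$, the element $R(u)$ acts by $\{p^2u\}\{p^3u\}\rho_s(u)$. For $s=-1,q^{-2},p^2q^2$ the function $\rho_s(u)$ is
\[
-\{pqu\}\{u/q\},\qquad \{pqu\}\{qu\},\qquad \{u/(pq)\}\{u/q\},
\]
and \eqref{eq:unit} is visible in each case.

On the $L$-block $R(u)=\{p^3u\}M(u)$, where
\[
M(u)=\{p^2u\}\diag\bigl(\rho_{-p^6}(u),\rho_1(u)\bigr)-w\{u\}\begin{pmatrix}\varphi&\varphi\\2&2\end{pmatrix}.
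\]
On the $I$-block $R(u)=N(u)$, where $N_{12}=\delta N_{21}=-w\delta\{p\}\{u^2\}$ by \eqref{eq:EO}, and
\[
N_{11}(u)=\{p^2u\}\{p^3u\}\rho_{p^{12}}(u)+w\delta\{u\}\bigl(\an{p^3}\{p^2u\}-\{p^3u\}\bigr).
\]

\subsubsection{The adjugate}
We claim that $M(1/u)$ and $N(1/u)$ are the adjugates of $M(u)$ and $N(u)$. The off-diagonal entries change sign under $u\mapsto1/u$, so only the diagonals need checking. By expansion and \eqref{eq:scalars},
\[
M_{22}(u)-M_{11}(1/u)=\{u\}\bigl(b\xi+b\{p^2\}\{p^3\}-w(\varphi+2)\bigr)=0.
\]
Next, $N_{22}(u)-N_{11}(1/u)$ has degree $\le2$ by \eqref{eq:ends}, and vanishes at $u=1$. By \eqref{eq:values}, $N_{22}(p^{-2})=r_1b^2$ and $N_{22}(p^{-3})=r_0$. Put $m=\{p^7\}-\{p^5\}+\{p\}=\{p\}\{p^9\}/\{p^3\}$. Substituting $\xi\delta=b(\{p^5\}\{p^6\}-\xi)$ gives
\begin{align*}
N_{11}(p^2)&=\{p^4\}\{p^5\}(\xi-\{p^2\}\{p^9\})+w\delta\{p^2\}m\\
&=w\{p^4\}(\kappa\{p^5\}-m)=w\{p^4\}(\{p^3\}-\{p\})=r_1b^2,\\
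N_{11}(p^3)&=\{p^5\}\{p^6\}(\xi-\{p^3\}\{p^8\})+\xi\delta\{p^2\}\{p^3\}\an{p^4}\\
&=\xi(\{p^5\}\{p^6\}-\{p^3\}\{p^8\})=r_0 .
\end{align*}
So the difference has three zeros, and the claim follows.

\subsubsection{The determinant}
On each of the two blocks, $R(u)R(1/u)$ is therefore a scalar $\chi(u)=\chi(1/u)$. By \eqref{eq:ends}, $\chi-G$ has degree $\le6$. It vanishes at $u=1$. It vanishes at $u=p^{\pm2},p^{\pm3}$, because $\bK$ and $\bU$ are singular on both blocks and $g(p^{-2})=g(p^{-3})=0$. It remains to see that it vanishes at $u=p^{\pm1}$.

By \eqref{eq:values}, $\chi(p^{-1})$ is $b\,r_1^2\det\bH$ on the $L$-block and $r_1^2\det\bH$ on the $I$-block. By \eqref{eq:dskein},
\[
\bH=\bK+\kappa(1-\bU)+\kappa t\,(\bS-\bS^{-1})/\{p^6\}.
\]
Using \eqref{eq:scalars} and $\{p^{12}\}/\{p^6\}=b^3-3b$, its matrices on the two blocks are
\[
\begin{pmatrix}t+b^2-3&\varphi\\2&b+1\end{pmatrix}\qquad\text{and}\qquad
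\begin{pmatrix}\varphi+1&\delta\\1&b^2\end{pmatrix}.
\]
Their determinants are $\kappa(b^2-1-t)$ and $b\kappa(b^2-1-t)$. On the other hand
\[
G(p^{-1})=\xi\bigl(\xi-\{p\}\{p^2\}\bigr)\{p\}\{p^2\}\{p^3\}\{p^4\}=r_1^2\,b\kappa(b^2-1-t).
\]
Thus $\chi-G$ has seven zeros and \eqref{eq:unit} holds.\qed

\subsection{The fusion relation}
Put $a(u)=\{pqu\}\{u/q\}\{p^3u\}\{u/p^2\}$. Comparing factors gives
\begin{equation}\label{eq:a}
a(u)a(1/u)=G(u),\qquad a\bigl(1/(pu)\bigr)=a(u),\qquad a(1)=a(p^{-1})=r_0 .
\end{equation}

\begin{prop}\label{prop:fusion}
The following identities hold:
\begin{align}
R(u)\,\bla_2\,R_1\bigl(1/(pu)\bigr)&=a(u)\,\bla_1R_2(u/p),\label{eq:fusion}\\
R_2\bigl(1/(pu)\bigr)\,\bmu_1\,R(u)&=a(u)\,R_1(u/p)\,\bmu_2.\label{eq:fusionb}
\end{align}
\end{prop}
\begin{proof}
We prove \eqref{eq:fusion}. The proof of \eqref{eq:fusionb} is obtained by reading it backwards and exchanging the indices.

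Let $C(u)$ be the left side of \eqref{eq:fusion} minus the right side. It has degree $\le8$, and the coefficient of $u^{-8\epsilon}$ is $p^{-4\epsilon}(\bS^\epsilon\bla_2\bS_1^{-\epsilon}-\bla_1\bS_2^\epsilon)$ for $\epsilon=\pm1$. This vanishes by \eqref{eq:slide}, so $C$ has degree $\le6$.

Unitarity at $u=p^{\pm1}$ gives $r_1\bH R(p)=r_1R(p)\bH=r_0a(p)$. At $u=p^{\pm2}$ it gives $\bK R(p^2)=R(p^2)\bK=0$, and so $\bla R(p^2)=0$ and $R(p^2)\bmu=0$, since $\bla\bmu$ is invertible. Together with \eqref{eq:trees}, \eqref{eq:values} and \eqref{eq:a}, these show that $C$ has six zeros:
\begin{align*}
C(p^2)&=r_0R(p^2)\bla_2\bU_1=r_0R(p^2)\bmu\,\bco_1=0,\\
C(p)&=r_1R(p)\bla_2\bK_1-r_0a(p)\bla_1=\bigl(r_1R(p)\bH-r_0a(p)\bigr)\bla_1=0,\\
C(1)&=r_0r_1(\bla_2\bH_1-\bla_1\bH_2)=0,\\
C(p^{-1})&=r_0r_1(\bH\bla_2-\bla_1\bK_2)=0,\\
C(p^{-2})&=r_1\bK\bla_2R_1(p)-r_0a(p)\bla_1\bU_2\\
&=\bla_1\bU_2\bigl(r_1\bH_1R_1(p)-r_0a(p)\bigr)=0,\\
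C(p^{-3})&=r_0\bU\bla_2R_1(p^2)=r_0\bU\bla_1R_1(p^2)=0 .
\end{align*}
Hence $C(u)=\Pi(u)\gamma$, where $\Pi(u)=\prod_{j=-2}^3\{p^ju\}$ and $\gamma$ is constant. In the same way $C'(u)=\Pi(u)\gamma'$, where $C'$ is $C$ with the indices $1$ and $2$ exchanged.

By \eqref{eq:unit} and \eqref{eq:a}, $R(1/u)C(u)=-a(u)C'(1/u)$. Since $\Pi(1/u)/\Pi(u)=\{u/p^3\}/\{p^3u\}$, this says
\[
R(1/u)\,\gamma=-\{pqu\}\{u/q\}\{u/p^2\}\{u/p^3\}\,\gamma' .
\]
Putting $u=1$ gives $\gamma=\gamma'$. The coefficient of $u^4$ then gives $\bS\gamma=-p^2\gamma$. As $-p^2$ is not in the list \eqref{eq:spectrum}, $\gamma=0$.
\end{proof}

\subsection{Proof of the Yang--Baxter equation}
We must show the vanishing of
\[
\Delta(u,v)=R_1(u)R_2(uv)R_1(v)-R_2(v)R_1(uv)R_2(u).
\]
Unitarity gives the two exchange relations
\begin{equation}\label{eq:exchange}
\begin{aligned}
R_1(1/u)\,\Delta(u,v)\,R_2(1/u)&=-G(u)\,\Delta(1/u,uv),\\
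R_2(1/v)\,\Delta(u,v)\,R_1(1/v)&=-G(v)\,\Delta(uv,1/v).
\end{aligned}
\end{equation}

\subsubsection{Zeros}
First, $\Delta$ vanishes when $uv=1$, by unitarity.

Next let $uv=p^{-3}$. By \eqref{eq:bend} and \eqref{eq:crossing}, $\bco_2R_1(v)=\bco_1R_2(u)$ and $R_1(u)\bev_2=R_2(v)\bev_1$. Hence $R_1(u)\bU_2R_1(v)=R_2(v)\bU_1R_2(u)$, and $\Delta$ vanishes.

Finally let $uv=p^{-2}$. Apply Proposition~\ref{prop:fusion}, with argument $pu$, to the word $R_2(v)\bmu_1R(pu)\bla_2R_1(v)$. By \eqref{eq:fusionb} it equals $a(pu)R_1(u)\bK_2R_1(v)$, and by \eqref{eq:fusion} it equals $a(pu)R_2(v)\bK_1R_2(u)$. So $\Delta$ vanishes again.

By \eqref{eq:exchange}, vanishing for $uv=c$ implies vanishing for $v=c$ and for $u=c$. As $\Delta$ is even in each variable, it is therefore divisible by $f(u)f(v)f(uv)$, where $f(u)=\{u\}\{p^2u\}\{p^3u\}$. The coefficients of $u^{\pm8}$ and of $v^{\pm8}$ in $\Delta$ vanish by \eqref{eq:ends} and \eqref{eq:slide}. So $\Delta$ has degree $\le6$ in each variable, and
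\begin{equation}\label{eq:Delta0}
\Delta(u,v)=f(u)f(v)f(uv)\,\Delta_0,\qquad \Delta_0\in\Ad(3)\otimes_\kk F .
\end{equation}

\subsubsection{The half twist}
Substitute \eqref{eq:Delta0} in \eqref{eq:exchange}. The first relation becomes
\[
f(u)\,R_1(1/u)\Delta_0R_2(1/u)=-G(u)f(1/u)\,\Delta_0 ,
\]
and the second is similar. Taking leading coefficients gives
\begin{equation}\label{eq:normal}
\bS_1\Delta_0\bS_2=\bS_2\Delta_0\bS_1=p^2\Delta_0 .
\end{equation}
So the half twist $W=\bS_1\bS_2\bS_1=\bS_2\bS_1\bS_2$ satisfies $W\Delta_0W=p^6\Delta_0$.

We claim that all six points of $\Delta_0$ are occupied. Let $e$ be the idempotent of the patterns in which one of the first two points is vacant. Then $e\bS_1^2=e$, so \eqref{eq:normal} gives $e\Delta_0(\bS_2^2-p^4)=0$. By \eqref{eq:spectrum}, $e\Delta_0=0$. The same argument applies to the last two points, and on the right of $\Delta_0$.

Let $\Theta$ multiply a pattern with $k$ occupied points by $(-p^6)^{-k}$. On two strings $\bS\Theta$ acts as a scalar on each block of \S\ref{ssec:blocks}, so it commutes with $R(u)$. With \eqref{eq:slide} and the two expressions for $W$, this gives
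\[
W\Theta R_1(u)=R_2(u)W\Theta,\qquad W\Theta R_2(u)=R_1(u)W\Theta .
\]
Hence $W\Theta\,\Delta(u,v)=-\Delta(v,u)\,W\Theta$. Now $\Theta$ commutes with $W$, and by the claim it acts on both sides of $\Delta_0$ by the same scalar. So $W\Delta_0=-\Delta_0W$, and therefore
\begin{equation}\label{eq:fulltwist}
(W^2+p^6)\Delta_0=0 .
\end{equation}

\subsubsection{The classical limit}
By \eqref{eq:skein}, $\bS_i^2\in1+h\Ad(3)$, and so $W^2\in1+h\Ad(3)$. Also $p^6=1+hp^3[3n]$. Thus $W^2+p^6=2+hX$ with $X\in\Ad(3)$. Since $\Ad(3)$ is a finitely generated $\kk$-module, $X$ satisfies a monic polynomial over $\kk$, of degree $d$ say. If $\Delta_0\ne0$, then \eqref{eq:fulltwist} makes $-2/h$ a root of this polynomial, whence $2^d\in h\kk$. This is impossible, because $\psi(h)=0$. So $\Delta_0=0$, and Theorem~\ref{thm:main} is proved.\qed

\begin{rem}
The eigenvalue $-p^6$ in \eqref{eq:fulltwist} is that of the full twist in the two dimensional Hecke representation with eigenvalues $q^{-2}$ and $p^2q^2$. This is the representation that is removed by an additional relation in \cite[\S6.3]{WZ}.

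If $\Dcat$ is the truncation of a ribbon category, finite generation is not needed and the proof ends sooner. Rotation through a sixth of a turn exchanges the two terms of $\Delta$, and by \eqref{eq:crossing} it permutes $u$, $v$ and $p^{-3}/(uv)$ cyclically. So $\Delta$ also vanishes for $uv=p^{-1}$, and \eqref{eq:Delta0} gives $\Delta_0=0$. That rotation passes through four strings, which is why it was avoided above.
\end{rem}

\end{document}
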